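\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Additive polynomials and $(\Z_2)^k$-actions]
{Additive polynomials and $(\Z_2)^k$-actions with three or four fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"u classified the nonbounding effective smooth $(\Z_2)^k$-actions on closed
connected manifolds with three or four fixed points. We give a short proof of
his classification, in full, which treats the two cases together. It has two
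steps:
\begin{enumerate}
\item[$\bullet$] one addition rule shows that, apart from the weights common to
all fixed points, the tangent weights fill out cosets of a single subspace;
\item[$\bullet$] the additive polynomial of this subspace turns the
tom Dieck--Kosniowski--Stong integrality condition into Lagrange interpolation
at three or four nodes.
\end{enumerate}
The second step gives necessity and existence at the same time, for all ranks
and dimensions. As an application, we count the cobordism classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G=(\Z_2)^k$. Conner and Floyd \cite{cf} began the study of smooth
$G$-actions with finitely many fixed points, and classified them up to
equivariant cobordism for $k\le 2$. For any $k$, Stong \cite{st} proved that
the tangent representations at the fixed points determine the cobordism class.
The representations that can occur are characterized by an integrality
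condition, due to tom Dieck \cite{td} and to Kosniowski and Stong \cite{ks}.
Following GKM theory \cite{gkm} and its mod 2 version \cite{bgh}, L\"u \cite{lu}
recorded the tangent representations in a colored graph, and used it with the
integrality condition to classify the actions with three or four fixed points.
Later work made the integrality condition more explicit: see L\"u and Tan
\cite{lt} for actions in dimension $k$, and Li, Chen, L\"u and Shen \cite{lcls}
for a finite parity test in any dimension. These refinements are not needed
here.

\subsection{Motivation and problems}
All manifolds and actions are smooth, and $n>0$. As in \cite{lu}, an
\emph{effective action} will always mean an effective action on a closed
connected manifold. Let $\A_n^k$ be the set of nonbounding effective
$G$-actions in dimension $n$ that are equivariantly cobordant to an action with
finite fixed set. Let $\A_n^k(h)$ consist of those members of $\A_n^k$ that are
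cobordant to an effective action with exactly $h$ fixed points. There are three
questions.
\begin{enumerate}
\item[(Q1)] How few fixed points can a member of $\A_n^k$ have?
\item[(Q2)] When is $\A_n^k(h)$ nonempty, and which classes does it contain?
\item[(Q3)] Which tangent representations occur at the $h$ fixed points?
\end{enumerate}

L\"u gave a lower bound for (Q1) and answered (Q2) and (Q3) for $h=3,4$. His
proof \cite[Sections 6--8]{lu}, the only one known to us, takes the two values
of $h$ separately. For $h=4$ it constructs examples in dimensions four and five
by direct calculation, carries them to higher rank and dimension, and then
controls the weights common to all fixed points through several auxiliary
symmetric functions and inductions on $k$. Our purpose is to replace all of
this by one polynomial identity, formula (\ref{key}) below.

\subsection{Statements of main results}
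Theorems \ref{bound}--\ref{main} and Corollary \ref{graphs} together are
Theorems 1.2 and 1.4--1.7 of \cite{lu}. What is new is the proof of the
classification.

\begin{thm}\label{bound}
Every action in $\A_n^k$ has at least $1+\lceil n/(n-k+1)\rceil$ fixed points.
\end{thm}

Put $V=\Hom(G,\Z_2)$, with standard basis $\rho_1,\dots,\rho_k$. A real
$G$-representation is the same thing as a finite multiset of vectors of $V$,
its \emph{weights}. The \emph{fixed data} of an action with finite fixed set is
the family of its tangent representations at the fixed points. The
\emph{reduced fixed data} is what remains after equal members are deleted in
pairs.

For a $G$-manifold $M$, let $\Delta^mM$ be $M^m$ with the diagonal action, and
let $\Omega M$ be $M\times M$ with the action of $G\times\Z_2$ in which $G$
acts diagonally and $\Z_2$ exchanges the factors. Let $\sigma M$ be $M$ with
its action composed with $\sigma\in\GL(k,\Z_2)$. We let $(\Z_2)^i$ act on
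$\RP^i$ by changing the signs of the last $i$ coordinates.

\begin{thm}\label{three}
The set $\A_n^k(3)$ is nonempty if and only if $k\ge2$ and $n=2^\ell$ with
$\ell\ge k-1$. In that case its cobordism classes are those of the actions
\[
\sigma\Delta^{m}\Omega^{k-2}\RP^2,\qquad m=2^{\ell-k+1},\quad
\sigma\in\GL(k,\Z_2).
\]
\end{thm}

For $k\geq 3$, list the coset
$\rho_1+\rho_2+\rho_3+\langle\rho_4,\dots,\rho_k\rangle$ as
$w_1,\dots,w_{2^{k-3}}$. Given nonnegative integers
$\mathbf v=(v_1,\dots,v_{2^{k-3}})$, write $\Lambda^{\mathbf v}M$ for an
action, if there is one, whose fixed data is obtained by adjoining $v_a$ copies
of $w_a$, for every $a$, to each member of the reduced fixed data of $M$.

\begin{thm}\label{four}
The set $\A_n^k(4)$ is nonempty if and only if $k\ge3$ and
$3\cdot2^\ell\le n\le5\cdot2^\ell$ for some $\ell\ge k-3$. In that case put
$m=2^{\ell-k+3}$, and let $\mathcal I$ be the set of all $\mathbf v$ with
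$0\le v_a\le2m$ and $\sum_a v_a=n-3\cdot2^\ell$. Then the actions
\[
\sigma\Lambda^{\mathbf v}\Delta^{m}\Omega^{k-3}\RP^3,\qquad
\mathbf v\in\mathcal I,\quad\sigma\in\GL(k,\Z_2),
\]
exist, and their cobordism classes are exactly those of $\A_n^k(4)$.
\end{thm}

Both theorems will be read off from the answer to (Q3). For $X\subseteq V$, let
$m[X]$ be the multiset containing each element of $X$ exactly $m$ times. The
symbol $\sqcup$ denotes the union in which multiplicities are added.

\begin{defn}\label{standard}
Let $h\in\{3,4\}$. A family $A_0,\dots,A_{h-1}$ of multisets in $V$ is
\emph{standard} if
\begin{equation}\label{form}
A_i=W\sqcup\bigsqcup_{j\ne i}m[x_i+x_j+U]\qquad(0\le i\le h-1),
\end{equation}
where
\begin{enumerate}
\item[(a)] $U$ is a subspace of $V$, $x_0=0$, and $x_1,\dots,x_{h-1}$ project
to a basis of $V/U$;
\item[(b)] $m$ is a power of $2$, possibly $1$;
\item[(c)] $W$ is empty if $h=3$, and $W\subseteq 2m[x_1+x_2+x_3+U]$ if $h=4$.
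\end{enumerate}
\end{defn}

\begin{thm}\label{main}
Let $h\in\{3,4\}$. A family of $h$ representations is the fixed data of a
nonbounding effective $G$-action if and only if it is standard.
\end{thm}

The terms in the next statement are recalled in Subsection \ref{ss-graphs}.

\begin{cor}\label{graphs}
An abstract 1-skeleton of type $(n,k)$ with three vertices is a colored graph
of an action in $\A_n^k(3)$ if and only if its vertex colors form a standard
family. If it has four vertices, its vertex colors are the fixed data of an
action in $\A_n^k(4)$ if and only if they form a standard family. When $W$ is
empty, it is then a colored graph of that action.
\end{cor}

\begin{rem}
In \cite{lu} standard families are described by a basis
$\beta_1,\dots,\beta_{k-h+2},\gamma$ of $V$, with one more vector $\delta$ if
$h=4$. To translate, take $x_1=\beta_1$, $x_2=\gamma$, $x_3=\delta$, and let
$U$ consist of the sums of an even number of the $\beta_a$. Every choice of $U$
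and $x_i$ arises in this way. The multiset $\hat\beta$ of \cite{lu} is then
$m[x_1+U]$, and $\hat\omega$ is $W$.
\end{rem}

From topology we quote three results, all of which \cite{lu} also uses: the
parity theorem for involutions, Stong's theorem and the integrality condition.
No result of \cite{lu} is assumed, but several ideas come from there. These are
Lemma \ref{pair}, the cancellation of fixed points, the proof of Theorem
\ref{bound}, the addition of weights on adjacent edges, and the test function
$f=1$. Additive polynomials are classical \cite{ore}. So is the link between
Lagrange interpolation and localization on projective space; see \cite{fn} for
an account. The simplification comes from subtracting the common weights at the
outset and then using the additive polynomial as a change of variable.

Sections \ref{s-rep} and \ref{s-top} collect the topological facts, and Section
\ref{s-bound} proves Theorem \ref{bound}. The core of the paper is Section
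\ref{s-main}, which proves Theorem \ref{main}. Theorems \ref{three} and
\ref{four} and Corollary \ref{graphs} are deduced in Section \ref{s-class}, and
the classes are counted in Section \ref{s-count}.

\section{Weights and graphs of actions}\label{s-rep}

\subsection{Weights}
Write $A(v)$ for the multiplicity of $v$ in a multiset $A$. We regard $V$ as
the space of linear forms in $S=\Z_2[\rho_1,\dots,\rho_k]=H^*(BG;\Z_2)$, and
put $e(A)=\prod_{v\in V}v^{A(v)}$. Distinct nonzero vectors of $V$ are
nonassociate primes of $S$.

The weights at an isolated fixed point are nonzero. A representation is
faithful exactly when its weights span $V$. An action on a connected manifold
is effective exactly when its tangent representation at any given fixed point
is faithful.

\begin{lem}\label{pair}
Let $M$ be a closed $G$-manifold with fixed data $A_0,\dots,A_{h-1}$, and let
$0\ne\rho\in V$. The indices $i$ with $A_i(\rho)>0$ can be divided into pairs
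$\{i,j\}$ for which
\begin{equation}\label{flip}
A_j(v+\rho)-A_i(v+\rho)=A_i(v)-A_j(v)\qquad\text{for all }v\in V.
\end{equation}
In particular, taking $v=0$, each pair has $A_i(\rho)=A_j(\rho)$.
\end{lem}

\begin{proof}
The component $C$ of $M^{\ker\rho}$ through the $i$th fixed point is
$G$-invariant and has dimension $A_i(\rho)$. The group $G/\ker\rho\cong\Z_2$
acts on $C$ with fixed set $C\cap M^G$. An involution of a closed manifold of
positive dimension cannot have an odd finite number of fixed points
\cite[Theorem 25.1]{cf}. So if $\dim C>0$, the points of $C\cap M^G$ can be
paired off. Since $C$ is connected, the $\ker\rho$-representations $T_xM$,
$x\in C$, are all isomorphic. The multiplicity of $v|_{\ker\rho}$ at the $i$th
fixed point is $A_i(v)+A_i(v+\rho)$, and (\ref{flip}) follows.
\end{proof}

\subsection{Colored graphs}\label{ss-graphs}
This notion is needed only for Corollary \ref{graphs}. Graphs may have multiple
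edges but no loops. For each $\rho\ne0$ and each component $C$ of
$M^{\ker\rho}$ of positive dimension meeting $M^G$, choose a connected regular
graph of valence $\dim C$ on $C\cap M^G$, and color its edges by $\rho$. The
union of these graphs is a \emph{colored graph} of $M$. The colors at a vertex
are the weights at that fixed point.

An \emph{abstract 1-skeleton of type $(n,k)$} is a connected $n$-valent graph
with edges colored by nonzero vectors of $V$, subject to two conditions. The
colors at each vertex span $V$, and the multisets of colors at the two ends of
an edge agree modulo the color of that edge.

\section{The cobordism invariant and the integrality condition}\label{s-top}

\begin{thm}[Stong \cite{st}]\label{stong}
Two closed $n$-dimensional $G$-manifolds with finite fixed sets are
equivariantly cobordant if and only if they have the same reduced fixed data.
In particular, such a manifold bounds if and only if its reduced fixed data is
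empty.
\end{thm}

\begin{thm}[tom Dieck {\cite[Theorem 6]{td}}, Kosniowski--Stong
{\cite[\S5]{ks}}]\label{dks}
Let $A_0,\dots,A_{h-1}$ be distinct faithful $n$-dimensional representations
without zero weights. They form the reduced fixed data of a closed $G$-manifold
with finite fixed set if and only if
\begin{equation}\label{int}
I(f):=\sum_{i=0}^{h-1}\frac{f(A_i)}{e(A_i)}\in S
\end{equation}
for every symmetric polynomial $f$ in $n$ variables over $\Z_2$. Here $f(A_i)$
is the value of $f$ on the $n$ weights of $A_i$.
\end{thm}

This formulation is that of \cite[Theorem 2.2]{lt}. We call a family
\emph{integral} if it satisfies (\ref{int}) for all such $f$. By linearity, it
makes no difference to allow $f$ to have coefficients in $S$.

\begin{lem}\label{reduce}
Let $M^n$ be a closed $G$-manifold with finite fixed set.
\begin{enumerate}
\item[(a)] The reduced fixed data of $M$ is the fixed data of a closed
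$G$-manifold.
\item[(b)] The reduced fixed data of $M$ is empty or has at least three
members.
\end{enumerate}
\end{lem}

\begin{proof}
If two fixed points have the same representation, delete invariant open discs
around them and identify the boundary spheres equivariantly. This removes the
two points and creates no new fixed points. Repetition gives (a). For (b),
apply Lemma \ref{pair} to the manifold from (a). It excludes a single fixed
point, and with two fixed points it gives $A_0(\rho)=A_1(\rho)$ for all $\rho$.
\end{proof}

\section{The lower bound}\label{s-bound}

For completeness we include a condensed form of the argument of
\cite[Section 5]{lu}.

\begin{proof}[Proof of Theorem \ref{bound}]
We may assume that the fixed set is finite. Its reduced fixed data
$A_0,\dots,A_{h-1}$ is nonempty and faithful, and Lemma \ref{pair} applies to
it by Lemma \ref{reduce}(a). Thus each weight $\rho$ of $A_0$ pairs the index
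$0$ with some $j\ne0$. Fix $j$, let $R$ be the set of weights that pair $0$
with $j$, and put $r=\sum_{\rho\in R}A_0(\rho)$. Suppose that $R\ne\emptyset$.

The function $D=A_0-A_j$ vanishes on $R$, and $D(v+\rho)=-D(v)$ for
$\rho\in R$. Since $A_0\ne A_j$ and both have $n$ elements, some $v$ has
$D(v)>0$. Then $D(v+\rho+\rho')>0$ for all $\rho,\rho'\in R$. So $v$ and
$v+\rho+\rho'$ are among the $n-r$ weights of $A_0$ outside $R$. These $n-r$
weights and any one element of $R$ therefore span $V$, whence $r\le n-k+1$.
Summing over $j$ gives $n\le(h-1)(n-k+1)$.
\end{proof}

\section{Actions with three or four fixed points}\label{s-main}

Throughout this section $h\in\{3,4\}$.

\subsection{The coset structure}

\begin{prop}\label{coset}
Let $A_0,\dots,A_{h-1}$ be the fixed data of a closed $G$-manifold, and suppose
that the $A_i$ are distinct. Then (\ref{form}) holds for some subspace $U$,
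integer $m\ge1$, multiset $W$ and vectors $x_0=0,x_1,\dots,x_{h-1}$, where
$x_1,\dots,x_{h-1}$ are linearly independent modulo $U$. If $h=3$, then $W$ is
empty.
\end{prop}

\begin{proof}
Put $W(v)=\min_iA_i(v)$. By Lemma \ref{pair}, each positive value occurs an
even number of times in the list $A_0(v),\dots,A_{h-1}(v)$. In particular $W$
is empty if $h=3$. Since $h\le4$, either all entries of the list equal $W(v)$,
or exactly two entries exceed $W(v)$ and these two are equal. In the second
case let $i,j$ be their indices, put $v$ in the set $B_{ij}=B_{ji}$, and write
$\mu(v)=A_i(v)-W(v)>0$.

The sets $B_{ij}$ are pairwise disjoint and do not contain $0$. The function
$A_i-W$ equals $\mu$ on $\bigcup_{j\ne i}B_{ij}$ and vanishes elsewhere. For
$\rho\in B_{ij}$, Lemma \ref{pair} can only pair $i$ with $j$, so (\ref{flip})
holds.

We claim that, for distinct indices $i,j,r$,
\begin{equation}\label{rule}
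\beta\in B_{ij},\ \gamma\in B_{ir}\quad\Longrightarrow\quad
\beta+\gamma\in B_{jr}\ \text{ and }\ \mu(\beta)=\mu(\beta+\gamma)=\mu(\gamma).
\end{equation}
Indeed, (\ref{flip}) with $\rho=\beta$ and $v=\gamma$ gives
\[
A_j(\beta+\gamma)-A_i(\beta+\gamma)=A_i(\gamma)-A_j(\gamma)=\mu(\gamma)>0 .
\]
So $\beta+\gamma$ lies in one of the sets $B$, one index of that set is $j$,
and $\mu(\beta+\gamma)=\mu(\gamma)$. Exchanging the roles of $\beta$ and
$\gamma$ shows that the other index is $r$ and that
$\mu(\beta+\gamma)=\mu(\beta)$.

Next, every $B_{ij}$ is nonempty. To see this, join $i$ to $j$ when
$B_{ij}\neq\emptyset$. By (\ref{rule}), each component of the resulting graph
is complete. A component $\{i\}$ would give $A_i=W\subseteq A_j$, and so
$A_i=A_j$, for all $j$. A component $\{i,j\}$ would also give $A_i=A_j$. Hence
each component has at least three vertices, and there is only one. It now
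follows from (\ref{rule}) that $\mu$ is a constant $m$.

Put $x_0=0$, choose $x_i\in B_{0i}$ for $i\geq 1$, and set
$U_{ij}=x_i+x_j+B_{ij}$. By (\ref{rule}), every $U_{ij}$ contains $0$, and
\[
U_{ij}+U_{ir}\subseteq U_{jr}\qquad(i,j,r\text{ distinct}).
\]
Thus $U_{ij}\subseteq U_{jr}$ for all distinct $i,j,r$. So all the $U_{ij}$ are
the same set $U$, and $U+U\subseteq U$. Therefore $U$ is a subspace and
$B_{ij}=x_i+x_j+U$, which is (\ref{form}).

Finally, no sum of one or two of $x_1,\dots,x_{h-1}$ lies in $U$, because
$0\notin B_{ij}$. If $h=4$, then $x_1+x_2+x_3\notin U$, because
$B_{01}\ne B_{23}$.
\end{proof}

\subsection{The multiplicity}
In this subsection and the next, consider any family of the form (\ref{form})
in which $x_0=0$, the vectors $x_1,\dots,x_{h-1}$ are independent modulo $U$,
$m\ge1$, and $0\notin W$. Put
\[
L(t)=\prod_{u\in U}(t+u)\in S[t].
\]
This polynomial is \emph{additive}: $L(t+t')=L(t)+L(t')$. For $U=0$ this is
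clear. Adjoining a new basis vector $u$ to $U$ replaces $L(t)$ by
$L(t)L(t+u)=L(t)^2+L(u)L(t)$, which is again additive.

\begin{lem}\label{power}
If the family is integral, then $m$ is a power of $2$.
\end{lem}

\begin{proof}
Put $y_i=L(x_i)$, so that $y_0=0$ and
$e(A_i)=e(W)\prod_{j\ne i}(y_i+y_j)^m$. The element $I(1)$ of $S$ is
homogeneous of negative degree, hence zero. Thus
\begin{equation}\label{one}
\sum_{i=0}^{h-1}\ \prod_{j\ne i}(y_i+y_j)^{-m}=0 .
\end{equation}
Complete a basis of $U$ together with $x_1,\dots,x_{h-1}$ to a basis of $V$.
For $i\ge1$, $y_i$ is a monic polynomial of positive degree in $x_i$ whose
coefficients involve only the basis of $U$. So $y_1,\dots,y_{h-1}$ are
algebraically independent, and (\ref{one}) is an identity in indeterminates.

If $h=4$, multiply (\ref{one}) by $y_3^m$, substitute $y_3=1/\varepsilon$, and
set $\varepsilon=0$. The term $i=3$ vanishes, and what remains is (\ref{one})
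for $h=3$. After clearing denominators, that identity reads
\[
(y_1+y_2)^m=y_1^m+y_2^m .
\]
If $m=2^ab$ with $b>1$ odd, the left side is $(y_1^{2^a}+y_2^{2^a})^b$ and
contains the monomial $y_1^{2^a}y_2^{m-2^a}$, which is absent on the right.
Hence $m$ is a power of $2$.
\end{proof}

\subsection{The common part}

\begin{prop}\label{common}
Let $m$ be a power of $2$.
\begin{enumerate}
\item[(a)] If $h=3$ and $W$ is empty, the family is integral.
\item[(b)] If $h=4$, the family is integral if and only if
$W\subseteq2m[x_1+x_2+x_3+U]$.
\end{enumerate}
\end{prop}

\begin{proof}
The polynomial $F=L^m$ is monic and additive. Put $z_i=F(x_i)$, and let
$Q(z)=\prod_{j}(z+z_j)\in S[z]$. The $z_i$ are distinct, since
$z_i+z_j=F(x_i+x_j)\neq 0$ for $i\neq j$. By Lagrange interpolation,
\[
H_d:=\sum_{i}\frac{z_i^d}{Q'(z_i)}
\]
is the coefficient of $z^{h-1}$ in the remainder of $z^d$ on division by the
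monic polynomial $Q$. Therefore
\begin{equation}\label{lagrange}
H_d\in S\ \text{ for all }d\ge0,\qquad H_d=0\ \text{ for }d<h-1,\qquad
H_{h-1}=1 .
\end{equation}

For a multiset $A$ put $P_A(t)=\prod_v(t+v)^{A(v)}$. Its coefficients are the
elementary symmetric functions of $A$, and $P_A(0)=e(A)$. Since $F$ is
additive, the multiset $m[x_i+x_j+U]$ contributes the factor $F(t)+z_i+z_j$ to
$P_{A_i}$. Hence
\begin{equation}\label{prod}
P_{A_i}=P_W\prod_{j\ne i}(F+z_i+z_j)=P_W\,\frac{Q(z_i+F)+Q(z_i)}{F},
\qquad e(A_i)=e(W)\,Q'(z_i).
\end{equation}

(a) The quotient $(Q(z+F)+Q(z))/F$ lies in $S[z,t]$. So for each symmetric $f$
there is $g\in S[z]$ with $f(A_i)=g(z_i)$ for all $i$. Then $I(f)$ is an
$S$-linear combination of the $H_d$, and lies in $S$.

(b) Write $Q(z)=z^4+sz^3+c_2z^2+c_1z+c_0$. Here
\[
s=z_0+z_1+z_2+z_3=F(x_1+x_2+x_3)=e\big(m[x_1+x_2+x_3+U]\big),
\]
so by unique factorization the condition on $W$ says that $e(W)$ divides $s^2$.
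Expanding (\ref{prod}) in characteristic $2$ gives
\begin{equation}\label{key}
P_{A_i}=P_W\cdot\Big(F^3+sF^2+c_2F+c_1\ +\ (sz_i)\,F\ +\ sz_i^2\Big).
\end{equation}
The right side depends on $i$ only through $sz_i$ and $sz_i^2$.

Suppose that $e(W)$ divides $s^2$. By (\ref{key}), for each symmetric $f$ there
is $g\in S[X,Y]$ with $f(A_i)=g(sz_i,sz_i^2)$ for all $i$. So $I(f)$ is an
$S$-linear combination of the elements
\[
\frac{s^{a+b}H_{a+2b}}{e(W)}\qquad(a,b\ge0).
\]
By (\ref{lagrange}), these vanish when $a+b\le1$ and lie in $S$ when
$a+b\ge2$. The family is therefore integral.

Conversely, suppose that the family is integral. Long division by the monic
polynomial $P_W$ expresses each coefficient of $P_{A_i}/P_W$ as an $S$-linear
combination of the coefficients of $P_{A_i}$, by a formula independent of $i$.
Since $F$ is monic and $F(0)=0$, (\ref{key}) shows that the coefficients of
$t^{\deg F}$ and $t^0$ in $P_{A_i}/P_W$ are $sz_i$ and $sz_i^2$, up to summands
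independent of $i$. So there are symmetric polynomials $f_1,f_2$ over $S$ with
$f_1(A_i)=sz_i$ and $f_2(A_i)=sz_i^2$ for all $i$. Then
\[
\frac{s^2}{e(W)}=\frac{s^2H_3}{e(W)}=I(f_1f_2)\in S . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $A_0,\dots,A_{h-1}$ be the fixed data of a nonbounding effective action. By
Theorem \ref{stong} and Lemma \ref{reduce}(b), the reduced fixed data has at
least three members. As $h\le4$, no pair was deleted, so the $A_i$ are
distinct. Proposition \ref{coset} gives (\ref{form}), and the family is
integral by Theorem \ref{dks}. Lemma \ref{power} and Proposition \ref{common}
now give conditions (b) and (c) of Definition \ref{standard}. All weights then
lie in $U+\langle x_1,\dots,x_{h-1}\rangle$. This subspace is $V$ because the
action is effective, which gives (a).

Conversely, take a standard family. Each $A_i$ spans $V$ and omits $0$. The
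$A_i$ are distinct: for distinct $i,j,r$, the vector $x_i+x_r$ occurs in $A_i$
but not in $A_j$. By Proposition \ref{common}, Theorem \ref{dks} and Lemma
\ref{reduce}(a), the family is the fixed data of a closed $G$-manifold. A
component containing a fixed point is invariant, so it contains at least three
fixed points by Lemma \ref{reduce}(b). Hence one component contains them all.
The action on this component is effective because $A_0$ is faithful, and is
nonbounding by Theorem \ref{stong}. \qed

\section{The cobordism classification and the colored graphs}\label{s-class}

\begin{proof}[Proof of Theorems \ref{three} and \ref{four}]
By Theorems \ref{main} and \ref{stong}, the cobordism classes in $\A_n^k(h)$
correspond bijectively to the unordered standard families of $h$
representations of dimension $n$. A standard family has
$\dim U=k-h+1\geq 0$ and
\[
n=(h-1)\,m\,2^{k-h+1}+|W| .
\]
For $h=3$ this gives $n=m2^{k-1}$. For $h=4$, writing $m2^{k-3}=2^\ell$, it
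gives $n=3\cdot2^\ell+|W|$, where $|W|$ can be any integer from $0$ to
$2^{\ell+1}$. These are the stated ranges. In both cases $n$ and $k$ determine
$m$, since the intervals $[3\cdot2^\ell,5\cdot2^\ell]$ are disjoint.

It remains to identify the representatives. With $\rho_0=0$, the weights of
$\RP^{h-1}$ at its $i$th fixed point are $\rho_i+\rho_j$, $j\ne i$. The fixed
points of $\Omega M$ are the points $(p,p)$ with $p$ fixed in $M$. Each weight
$v$ at $p$ gives the weights $v$ and $v+\tau$ at $(p,p)$, where $\tau$ is the
character of the new factor $\Z_2$. In $\Delta^2M$ the fixed points $(p,q)$ and
$(q,p)$ have the same representation. So $\Delta^2$ acts on reduced fixed data
by doubling all multiplicities.

For $m$ a power of $2$, the reduced fixed data of
$\Delta^m\Omega^{k-h+1}\RP^{h-1}$ is thus the standard family with multiplicity
$m$ and
\[
x_i=\rho_i,\qquad U=\langle\rho_h,\dots,\rho_k\rangle,\qquad W=\emptyset .
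\]
When $h=4$, the vectors $\mathbf v\in\mathcal I$ list the multisets $W$ of size
$n-3\cdot 2^\ell$ allowed by Definition \ref{standard}(c). So
$\Lambda^{\mathbf v}\Delta^m\Omega^{k-3}\RP^3$ exists by Theorem \ref{main}.
Finally, $\GL(k,\Z_2)$ preserves the set of standard families and acts
transitively on the choices of $(U,x_1,\dots,x_{h-1})$ in Definition
\ref{standard}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{graphs}]
The assertions about vertex colors are Theorem \ref{main}. In a standard family
with $W$ empty, which includes every case with $h=3$, each color that occurs
does so at exactly two vertices. A loopless graph with these vertex colors must
therefore join $i$ and $j$ by $m$ edges of each color in $x_i+x_j+U$, and has
no other edges. So the given 1-skeleton coincides with the colored graph of an
action realizing the family.
\end{proof}

\section{An observation on the number of cobordism classes}\label{s-count}

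Let $\binom{k}{d}_2$ denote the number of subspaces of codimension $d$ in $V$.

\begin{cor}
If $\A_n^k(3)$ is nonempty, it contains exactly $\binom{k}{2}_2$ cobordism
classes. If $\A_n^k(4)$ is nonempty, it contains exactly
$7\binom{k}{3}_2|\mathcal I|$ cobordism classes.
\end{cor}

\begin{proof}
A standard family determines $W$, as the common part of its members. It also
determines the cosets $x_i+x_j+U$, as in the proof of Proposition \ref{coset},
and hence $U$. Apart from $W$, each $A_i$ is given by an unordered basis of
$V/U$. For $h=3$ all three bases occur, so the family amounts to the choice of
$U$.

For $h=4$, each of the four bases has sum $w=x_1+x_2+x_3+U$. The space $V/U$
has $28$ unordered bases, and by symmetry each of its seven nonzero vectors is
the sum of exactly four of them. So the family amounts to the choice of $U$, of
a nonzero $w\in V/U$, and of one of the $|\mathcal I|$ allowed multisets $W$ in
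the coset $w$.
\end{proof}

For example, $\A_4^3(3)$ contains seven classes, in agreement with the table in
\cite[Section 6]{lu}.

\end{document}
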